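\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\overline{K}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\title{Runge's method without heights: a short proof of Levin's theorem on
integral points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Levin's higher-dimensional version of Runge's theorem,
including its effectivity and its uniformity in the number field and the set of
places.  The proof rests on two textbook facts: projection along a projective
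variety is a closed map, and there are finitely many algebraic integers of
bounded degree with bounded conjugates.  It uses neither heights nor an
effective Nullstellensatz.  As an application, we recover Levin's theorem on
Runge's method for coverings of curves.
\end{abstract}

\section{Introduction}
To know that a Diophantine equation has finitely many solutions is not yet to be
able to list them.  The theorems of Siegel and Faltings settle the question of
finiteness for curves, but their proofs do not produce the points.  The methods
which do produce them, such as Baker's, need extra hypotheses, and few of them
reach beyond dimension one.  One that does is the method introduced by Runge
\cite{Run} in 1887.  For curves, Bombieri \cite{Bom}, following
Sprind\v{z}uk, gave it a form in which the number field is allowed to vary.
(All our sets of places are finite and contain the archimedean places.)

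\begin{theorem}[Bombieri, Sprind\v{z}uk]
\label{curves}
Let $\phi$ be a nonconstant rational function on a nonsingular projective curve
$C$, both defined over a number field $K$.  Consider the pairs $(L,S)$, with
$L\supset K$ a number field and $S$ a set of places of $L$, for which the poles
of $\phi$ form more than $|S|$ orbits under $\Gal(\kk/L)$.  Then the union over
these pairs of the sets $\{P\in C(L)\mid \phi(P)\in\co_{L,S}\}$ is finite and
effectively computable.
\end{theorem}

Levin \cite[Th.~4]{Lev} extended Runge's method, in this effective and uniform
form, to varieties of any dimension.  His result is Theorem \ref{main} below; a
version for a fixed field and set of places is in \cite{Lev2}.  His proof first
bounds functions without a common pole by applying an effective Nullstellensatz
on each chart of an affine cover.  It then runs through the possible
decompositions of the boundary divisor over a number field, choosing functions
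and local constants for each and deducing a height bound.  Le~Fourn \cite{LF}
has generalized the finiteness statements, again by way of the Nullstellensatz
and heights.  Arguments of this type become brief if the theory of local heights
is taken for granted, as in the variant of Garcia-Fritz and Pasten \cite{GP}
over $\QQ$ and imaginary quadratic fields.  The main estimate is then part of
the quoted theory, which must be reopened to obtain effective constants.

Our aim is to prove Levin's theorem directly.  We keep the pigeonhole argument
common to proofs of Runge's theorem: the places of $S$ are too few to bring a
point close to every Galois orbit of boundary components.  In higher dimensions
this count is Levin's; for curves, see the account in \cite{LF} of an argument
of Bilu.  We simplify what comes before and after it.  The local estimate is read
off from one identity
\begin{equation*}
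G(1/\phi_1,\ldots,1/\phi_n)=1,\qquad G\in\QQ[t_1,\ldots,t_n],\quad G(0)=0,
\end{equation*}
for each set of functions without a common pole.  This needs no charts, and a
single integer replaces the families of local constants.  The use of such
identities to control all absolute values at once goes back to Weil \cite{Weil},
and we claim no novelty for it.  Next, one Galois-stable set of functions serves
for all number fields, so there are no decompositions to enumerate.  Finally, the
values of these functions are shown directly to lie in an explicit finite set,
and all three parts of the theorem follow from that one inclusion.

The proof is given in the next section.  In Section \ref{scov} we add a short
deduction of Levin's theorem on coverings \cite[Th.~6]{Lev}.  We do not treat his
explicit bounds for superelliptic curves.

\section{Runge's theorem for varieties}
We begin with the definitions, which are those of \cite{Lev}.  Varieties are
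geometrically irreducible.  An absolute value on $\kk$ always extends the usual
or a $p$-adic absolute value on $\QQ$.  For each place $v$ of each number field
$L\subset\kk$ we fix one extension $|\cdot|_v$ to $\kk$.  Every absolute value on
$\kk$ is then of the form $\alpha\mapsto|\sigma\alpha|_v$ for a place $v$ of $L$
and some $\sigma\in\Gal(\kk/L)$ \cite[II.9.1]{Neu}.

Let $V$ be a variety over $K$ and $s(L)$ a function of the number field
$L\supset K$.  A subset $R\subset V(\kk)$ is \emph{$s(L)$-integral} if one can
attach to each $P\in R$ a set $S_P$ of at most $s(K(P))$ places of $K(P)$, and to
each $\phi\in\kk(V)$ regular on $V$ a constant $c_\phi\in K^*$, so that
\begin{equation}
\label{int}
|c_\phi\phi(P)|_v\leq 1\quad
\text{for all $P\in R$ and all places $v\notin S_P$ of $K(P)$.}
\end{equation}

For a divisor $E$ on a nonsingular projective variety $X$, write
$\cl(E)=\{\phi\in\kk(X)\mid \dv(\phi)+E\geq 0\}$.  The Kodaira--Iitaka dimension
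$\kappa(E)$ is the exponent of growth of $\dim\cl(nE)$ for sufficiently divisible
$n$.  The divisor $E$ is big if $\kappa(E)=\dim X$, or equivalently, if the
rational map defined by $\cl(nE)$ is birational onto its image for some $n>0$
\cite[\S2.2]{Laz}.

\begin{theorem}[Levin]
\label{main}
Let $X$ be a nonsingular projective variety over a number field $K$, and let
$D_1,\ldots,D_r$ be distinct prime divisors on $X$ over $\kk$ whose sum $D$ is
defined over $K$.  Assume that no point lies on more than $m$ of the $D_i$.
Write $r(L)$ for the number of irreducible components of $D$ over $L$, and
assume that $ms(L)<r(L)$ for all number fields $L\supset K$.  Let $R$ be an
$s(L)$-integral set on $X\setminus D$.
\begin{enumerate}
\item If every $\kappa(D_i)$ is positive, then $R$ lies in an effectively
computable proper Zariski-closed subset of $X$.
\item If every $D_i$ is big, then $R\setminus Z$ is finite and effectively
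computable, for an effectively computable proper Zariski-closed subset
$Z\subset X$ which does not depend on $R$.
\item If every $D_i$ is ample, then $R$ is finite and effectively computable.
\end{enumerate}
\end{theorem}

Effectivity has the same meaning as in \cite{Lev}.  The geometric data are
regarded as computable: equations for $X$ and the $D_i$, the function field, and
bases of the spaces $\cl(nD_i)$ with the maps they define.  So are the constants
$c_\phi$.  To compute a set of integral points is to produce a finite list
containing it.

The proof needs one lemma.  Given a positive integer $c$, call $\alpha\in\kk$
\emph{$c$-small} for an absolute value $|\cdot|$ if
\begin{equation*}
|\alpha|\leq c \quad\text{($|\cdot|$ archimedean)},\qquad
|c\alpha|\leq 1\quad\text{($|\cdot|$ nonarchimedean)}.
\end{equation*}
This property persists when $c$ is replaced by a multiple.  By a pole of a
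rational function we mean a point of $X(\kk)$ at which it is not regular.

\begin{lemma}
\label{pole}
For every finite set $\Phi\subset\kk(X)^*$ one can compute a positive integer $c$
with the following property.  For any absolute value on $\kk$ and any
$P\in X(\kk)$ at which all of $\Phi$ is regular, there is a point $Q\in X(\kk)$
such that $\phi(P)$ is $c$-small for every $\phi\in\Phi$ regular at $Q$.
\end{lemma}

\begin{proof}
Suppose that $\phi_1,\ldots,\phi_n\in\Phi$ have no common pole.  Let
$\Gamma\subset X\times\mathbb{A}^n$ be the Zariski closure of the graph of
$(1/\phi_1,\ldots,1/\phi_n)$.  Its projection $Y\subset\mathbb{A}^n$ is closed
because $X$ is projective \cite[Ch.~I, \S5.2]{Sha}.  Over the open set where
$\phi_j$ is regular, $\Gamma$ satisfies the equation $\phi_jt_j=1$.  These open
sets cover $X$, so $0\notin Y$.  Hence some $F\in\kk[t_1,\ldots,t_n]$ vanishes on
$Y$ and has $F(0)=1$.  Write the product of the conjugates of $F$ over $\QQ$ as
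$1-G$.  Then
\begin{equation}
\label{id}
G(1/\phi_1,\ldots,1/\phi_n)=1,\qquad G\in\QQ[t_1,\ldots,t_n],\quad G(0)=0.
\end{equation}
These conditions are linear in the coefficients of $G$, so we can find such a $G$
by trying the degrees $1,2,\ldots$ in turn.

Do this for every subset of $\Phi$ without a common pole.  Choose $c$ so that,
for each resulting $G$, the polynomial $cG$ has integer coefficients and the
moduli of the coefficients of $G$ sum to at most $c$.

Now let $\phi_1,\ldots,\phi_n$ be the members of $\Phi$ whose values at $P$ are
not $c$-small.  It suffices to find a common pole $Q$ of these (any $Q$ will do
if $n=0$).  If there is none, then \eqref{id} gives $G(u_1,\ldots,u_n)=1$ with
$u_j=1/\phi_j(P)$.  We have $|u_j|<1/c\leq1$ in the archimedean case and
$|u_j|<|c|\leq1$ otherwise, and every nonconstant monomial in the $u_j$ obeys the
same strict bound.  By the choice of $c$, it follows in both cases that
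$|G(u_1,\ldots,u_n)|<1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each $i$, choose $n_i>0$ so that the map defined by $\cl(n_iD_i)$ is
nonconstant in case (a), birational onto its image in case (b), and an embedding
in case (c).  Let $\Phi_i$ be a basis of $\cl(n_iD_i)$, and let $\Phi$ be the
finite set of all conjugates over $K$ of the members of $\Phi_1,\ldots,\Phi_r$.
These functions are regular on $X\setminus D$.  Take $c$ from Lemma \ref{pole},
and replace it by a multiple so that $c/c_\phi\in\co_K$ for all $\phi\in\Phi$.

Let $P\in R$, $L=K(P)$, and $S=S_P$.  For each $v\in S$, let $Q_v$ be the point
which the lemma attaches to $P$ and $|\cdot|_v$.  At most $m|S|<r(L)$ of the
divisors $D_i$ contain one of the $Q_v$, while the $D_i$ form $r(L)$ orbits under
$\Gal(\kk/L)$.  So there is an $i$ such that no conjugate of $D_i$ over $L$
contains any $Q_v$.

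Let $\phi\in\Phi_i$ and $\alpha=\phi(P)$.  For $\sigma\in\Gal(\kk/L)$, the
function $\sigma\phi\in\Phi$ is regular outside $\sigma D_i$, and hence at every
$Q_v$.  Therefore
\begin{equation}
\label{conj}
\sigma\alpha=(\sigma\phi)(P)
\end{equation}
is $c$-small for $|\cdot|_v$ when $v\in S$.  The same holds for $v\notin S$ by
\eqref{int}.  Thus $\alpha$ is $c$-small for every absolute value on $\kk$.  In
other words, $c\alpha$ is an algebraic integer whose conjugates have modulus at
most $c^2$.  By \eqref{conj}, $\alpha$ has at most $|\Phi|$ conjugates over $L$,
and $[L:\QQ]\leq 2|S|\leq 2r$ since $S$ contains the archimedean places.  So
$\alpha$ has degree at most $d=2r|\Phi|$, and it lies in the finite set
\begin{equation*}
\Sigma=\left\{\beta/c \;\middle|\;
\begin{array}{l}
\text{$\beta$ is a root of a monic polynomial in $\ZZ[x]$ of degree}\\
\text{at most $d$ with coefficients of modulus at most $(1+c^2)^d$}
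\end{array}\right\},
\end{equation*}
which is independent of $P$.  We have shown that
\begin{equation}
\label{incl}
R\subset\bigcup_{i=1}^r
\{P\in (X\setminus D)(\kk)\mid \phi(P)\in\Sigma\text{ for all }\phi\in\Phi_i\}.
\end{equation}

Let $f_i$ be the map to projective space whose coordinates are the members of
$\Phi_i$.  They have no common zero on $X\setminus D$, since $1\in\cl(n_iD_i)$.
So \eqref{incl} places $R$ in finitely many explicitly given fibers of the
morphisms $f_i|_{X\setminus D}$.  In case (a), these fibers are not Zariski
dense.  In case (b), inverting $f_i$ gives a proper closed subset $Z_i\subset X$
outside of which $f_i$ is injective; the set $Z=\bigcup_iZ_i$ does not depend on
$R$, and each fiber has at most one point outside it.  In case (c), each fiber
has at most one point.
\end{proof}

\begin{remark}
The proof uses only that $P\in X(L)$, not that $L=K(P)$.  We may therefore attach
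to each $P\in R$ any number field $L\supset K(P)$ and any set $S$ of places of
$L$ with $m|S|<r(L)$ outside of which \eqref{int} holds.  In this form, part (c)
contains Theorem \ref{curves}.  Indeed, take for the $D_i$ the poles of $\phi$,
and $m=1$.  A function regular on $C\setminus D$ is integral over $\kk[\phi]$, so
a positive integer multiple of it is integral over $\ZZ[\phi]$.  This gives
\eqref{int} whenever $\phi(P)\in\co_{L,S}$.
\end{remark}

\begin{remark}
The identity \eqref{id} can sometimes be written down by hand.  On the curve
$y^2=x^4+x+1$, the functions $\phi_1=y+x^2$ and $\phi_2=y-x^2$ satisfy
$2(\phi_1\phi_2-1)^2=\phi_1-\phi_2$.  Dividing by $2\phi_1^2\phi_2^2$ gives
\eqref{id} with
$G=2t_1t_2-t_1^2t_2^2+\frac12t_1t_2^2-\frac12t_1^2t_2$.  Hence $c=4$ works for
$\{\phi_1,\phi_2\}$: at every affine point and for every absolute value, one of
$y\pm x^2$ is $4$-small.
\end{remark}

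\section{Runge's method and unramified coverings}
\label{scov}
Levin also showed that Theorem \ref{curves} may apply to an unramified covering
of a curve when it does not apply to the curve itself.  We follow his strategy,
but replace his construction of functions from theta divisors by the usual
descent from the proof of the weak Mordell--Weil theorem.  For a finite abelian
group $A$ and a prime $p$, put $\rk_pA=\dim_{\mathbb{F}_p}A[p]$.  If $T$ is a set
of places of $K$, then $\co_{L,T}$ consists of the elements of $L$ integral at
all places not above $T$.

\begin{theorem}[Levin]
Let $C$ be a nonsingular projective curve of positive genus over a number field
$K$, with Jacobian $J$.  Let $\phi\in K(C)$ have exactly $n_\infty\geq1$ distinct
poles, all $K$-rational.  Fix a prime $p$, and let $T$ consist of the archimedean
places of $K$, the places above $p$, and the places of bad reduction of $J$.  Put
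\begin{equation*}
\rho=\rk_pJ(K)_{\mathrm{tors}},\qquad
e(L)=\rk_p\Cl(\co_{L,T})+\rk\co_{L,T}^*+1.
\end{equation*}
Then the union of the sets $\{P\in C(L)\mid\phi(P)\in\co_{L,S}\}$, over all
number fields $L\supset K$ and sets of places $S$ of $L$ with
$p^{e(L)}|S|<p^\rho n_\infty$, is finite and effectively computable.
\end{theorem}

\begin{proof}
Embed $C$ in $J$ by means of a pole of $\phi$.  The Weil pairing with $\rho$
independent points of $J(K)[p]$ is a Galois-equivariant surjection
$J[p]\to\mu_p^\rho$.  Let $A$ be the quotient of $J$ by its kernel.
Multiplication by $p$ on $J$ factors through a $K$-isogeny $\pi:A\to J$ with
kernel $\mu_p^\rho$.  Then $X=\pi^{-1}(C)$ is an unramified covering of $C$ of
degree $p^\rho$.  It is geometrically connected because the fundamental group of
$C(\mathbb{C})$ maps onto that of $J(\mathbb{C})$.

Let $(L,S)$ be as in the statement and let $P\in C(L)$.  The fiber $\pi^{-1}(P)$
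is a $\mu_p^\rho$-torsor over $L$.  By Kummer theory it is isomorphic to the one
given by $x_j^p=a_j$, $1\leq j\leq\rho$, for some $a_j\in L^*$.  Its points are
defined over $L([p]^{-1}P)$, and this extension of $L$ is unramified at the
places not above $T$ \cite[\S C.1]{HS}.  So the $a_j$ lie in the group
$W\subset L^*/L^{*p}$ of classes whose order at every such place is divisible by
$p$.  The exact sequence
\begin{equation*}
1\to\co_{L,T}^*/\co_{L,T}^{*p}\to W\to\Cl(\co_{L,T})[p]\to1
\end{equation*}
shows that $|W|=p^{e(L)}$ if $\mu_p\subset L$, and $|W|=p^{e(L)-1}$ otherwise.
In both cases $L'=L(\mu_p,W^{1/p})$ has degree at most $p^{e(L)}$ over $L$.

Thus all points of $X$ above $C(L)$ are $L'$-rational, and among them are the
$p^\rho n_\infty$ poles of $\phi\circ\pi$.  There are at most
$p^{e(L)}|S|<p^\rho n_\infty$ places of $L'$ above $S$.  If
$\phi(P)\in\co_{L,S}$, the points above $P$ therefore belong to the finite set
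which Theorem \ref{curves} attaches to $X$ and $\phi\circ\pi$.
\end{proof}

\end{document}
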